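# Optimal noise and rare wrong choices in a periodically damped two-path network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-path model of *Physarum polycephalum* with white noise and periodic damping. Its resonances have so far been located by simulation and by matching time scales. We derive a one-dimensional potential in closed form and prove that it gives the barriers of the two-dimensional, non-gradient dynamics up to a factor between 0.9 and 1.04. For slow modulation we prove that the smallest tracking error decays as a power of the frequency, and we determine the noise strength that attains it. This noise strength differs asymptotically from the one selected by the matching condition. For the secular equations of fast modulation we prove that the long-lived plateau of the mean response is caused by rare trajectories trapped on the worse path. The associated resonance drifts to zero noise as the observation time grows.

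## I. Introduction

An adaptive system in a changing environment must abandon choices that have become bad and retain those that are good. Noise helps with the first task and hinders the second. The slime mould *Physarum polycephalum* offers a simple setting for this competition, since its choice of a route is described by a few nonlinear equations [1].

Meyer, Ansorge and Nakagaki added noise to the equations for two paths under intermittent illumination [2]. Folz, Mehlhorn and Morigi simulated this model over a range of noise strengths $\alpha$ and frequencies $\omega$ [3], and later turned to larger networks [4]. Reference [3] reports two effects. At low frequency the system follows the better path most closely at an intermediate noise strength, which is located by equating a switching time with half a period. At high frequency a long-lived configuration appears near $\alpha\approx0.04$. It is explained neither by the fixed points nor by a fitted Fokker–Planck equation, and is interpreted as a noise-induced resonance.

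The general weak-noise theory [5,6] expresses such effects through barriers, which have no closed form here. Freidlin showed that a slowly driven system follows the drive once the period exceeds an Arrhenius time [7]. Landim and Lee recently identified the occupied well at fixed times for one-dimensional potentials, including when transitions are frequent [8]. These results do not give the size of the remaining error. Imkeller and Pavlyukevich optimized several measures of tuning for two-state chains, and showed that intrawell motion can invalidate this reduction for spectral measures [9]. Herrmann, Imkeller and Peithmann optimized the probability of switching within a prescribed time window [10].

In this work we derive both effects of Ref. [3] from the two-dimensional equations, with the damping rates and initial condition used there. We obtain an optimal-noise law that corrects the matching condition, and we identify the unexplained configuration. The results are weak-noise theorems with rigorously bounded constants. No simulation is used.

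Section II introduces the model and bounds its barriers. Section III treats slow modulation and Sec. IV the secular regime. Section V concludes. The appendices contain the proofs.

## II. The two-path network

### A. Equations of motion

In the units of Ref. [3] the conductivities obey

$$dD_i=\Big[f\Big(\frac{D_i}{D_1+D_2}\Big)-\gamma_i(t)D_i\Big]dt+\alpha\,dW_i,\qquad f(x)=\frac{1.2\,x^2}{0.2+x^2}.\tag{1}$$

The constraint $D_i\ge0$ is imposed by normal reflection, the continuous-time form of the rule in Ref. [3]. The initial state is $(0.5,1)$ and the risk function is $c=(D_1-D_2)/(D_1+D_2)$.

Write $\gamma_{1,2}=\bar\gamma(1\mp\delta)$. Reference [3] considers two protocols.

- *Symmetric:* $\bar\gamma=21/20$, and $\delta$ alternates between $-1/21$ and $1/21$ every half period.
- *Secular:* the damping is replaced by its time average, so $\bar\gamma=91/80$ and $\delta=1/91$.

We multiply $D$ and $t$ by $\bar\gamma$. The damping rates become $1\mp\delta$ and the noise strength becomes $\sigma=\alpha\sqrt{\bar\gamma}$. We denote the rescaled drift by $b$, the rescaled period by $T$, and the rescaled initial state by $x_0$.

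Let $r=|D|$, $\theta=\arctan c$ and $z=c^2$. Substitution in Eq. (1) gives the polar components

$$b_r=F-ar,\qquad b_\theta=G+mr,$$

where

$$F=\frac{6\sqrt2\,N}{Q\sqrt{1+z}},\quad G=\frac{6\sqrt2\,c(1-z)(5z-1)}{Q\sqrt{1+z}},\quad a=1-\frac{2\delta c}{1+z},\quad m=\delta\,\frac{1-z}{1+z},$$

with $N=9+2z+5z^2$ and $Q=81-10z+25z^2$.

The radial drift vanishes on the curve $r=\rho:=F/a$. On this curve the angular drift is

$$B=G+m\rho=\frac{F(1-z)P}{aN},\qquad P(c)=5c^3-c+\delta(9-5c^2).$$

The fixed points are therefore the points of the curve with $c=\pm1$ or $P(c)=0$. We call those with $c=\pm1$ $e_\pm$.

### B. Barriers

Fix $\delta$. The action of a path $\varphi$ is $I=\frac12\int|\dot\varphi-b(\varphi)|^2dt$. Let $V(x,Y)$ be its infimum over paths of any duration from $x$ to $Y$ within

$$\Omega=\{D_1,D_2\ge0,\ 0.6\le r\le2\}.$$

Excursions out of $\Omega$ are too rare to matter (Appendix C). The depth of a stable fixed point $e$ is the minimum of $V(e,e')$ over the other fixed points $e'$.

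Define a potential $u$ by $du=-2\rho B\,d\theta$, that is,

$$u'(c)=-\frac{k(c)(1-c^2)P(c)}{a(c)^2},\qquad k=\frac{144N}{Q^2(1+z)^2}.\tag{2}$$

Let $A(c,c')$ be the total ascent of $u$ on the way from $c$ to $c'$, with descents ignored. We label fixed points by their value of $c$ when they appear in $A$.

**Theorem 1.** *Let $|\delta|\le1/21$. Every noise-free trajectory in $\Omega$ converges to a fixed point. If $e$ is a fixed point, and $Y$ is either the ray $\{c=c'\}$ or a fixed point on that ray, then*

$$0.9\,A(e,c')\le V(e,Y)\le1.04\,A(e,c').\tag{3}$$

The proof is in Appendix A. Bounding barriers by Hamilton–Jacobi subsolutions is a known method [11]; the new ingredient is an explicit subsolution for Eq. (1). Equation (3) replaces the fitted reduction of Refs. [2,3] by a formula with a guaranteed error.

## III. Slow modulation

For $\delta=1/21$ there are two stable points $e_\pm$ and one unstable point $s$, with $-0.57<c<-0.56$. The case $\delta=-1/21$ is the mirror image. Let $V_\pm$ be the depths of $e_\pm$, and let

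$$W=V(e_+,\{c\le0\})$$

be the cost of a fluctuation from the better path to the line of equal conductivities. Theorem 1 and the bounds of Appendix B give

$$0.0101\le V_-\le0.0147,\qquad 0.048\le W\le0.0632,\qquad V_+\ge0.082.\tag{4}$$

In particular, $0.058<V_-+W<0.078<V_+$.

Let $\mathcal E$ be the mean fraction of time during which $c$ and $\delta$ have opposite signs, taken over any whole number of periods. The correlation $g(0)$ of Ref. [3] has mean $1-2\mathcal E$.

**Theorem 2.** *For every $\eta>0$ there are $\sigma_0,T_0,C>0$ such that, for $\sigma\le\sigma_0$ and $T\ge T_0$,*

$$\frac1C\Big[\min\Big\{1,\frac{e^{(V_--\eta)/\sigma^2}}{T}\Big\}+e^{-(W+\eta)/\sigma^2}\Big]\le\mathcal E\le C\Big[\min\Big\{1,\frac{e^{(V_-+\eta)/\sigma^2}}{T}\Big\}+e^{-(W-\eta)/\sigma^2}\Big].$$

*For $\sigma\ge\sigma_0$ and $T\ge T_0$ one has $\mathcal E\ge1/C$.*

The proof is in Appendix D. The first term is the delay after each reversal of the damping. The second comes from brief fluctuations across $c=0$.

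If $T\to\infty$ with $\sigma^2\ln T\to Z\in(0,\infty)$, the theorem gives

$$\mathcal E=T^{-\beta(Z)+o(1)},\qquad \beta(Z)=\min\big\{\max(0,1-V_-/Z),\,W/Z\big\}.$$

The function $\beta$ has a unique maximum at $Z=V_-+W$. The lower bounds of the theorem exclude $Z\to0$ and $Z\to\infty$. Hence, as $\omega\to0$,

$$\boxed{\ \alpha_{\rm opt}^2=\frac{V_-+W+o(1)}{\bar\gamma\,\ln(1/\omega)},\qquad \inf_{\alpha>0}\big(1-\langle g(0)\rangle\big)=\omega^{\frac{W}{V_-+W}+o(1)}.\ }\tag{5}$$

Here $\alpha_{\rm opt}$ is any noise strength that attains the optimal exponent. By Eq. (4), this exponent lies between 0.76 and 0.87.

A matching condition $t_s=\pi/\omega$ selects $Z$ equal to the Arrhenius exponent of the switching time $t_s$. There are three natural choices of $t_s$, and none gives the optimum.

1. Switching to the better path has $Z=V_-$. Then $\beta=0$, and the predicted noise strength is too small by a factor greater than two.
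2. Switching under the time-averaged damping has $Z\le V(e_-,e_+)|_{\delta=0}<0.054$ (Appendix B), which is also too small.
3. Switching away from the better path has $Z=V_+$, which is too large.

In each case the error exceeds its minimum by a power of $1/\omega$.

A two-state reduction of the kind studied in Ref. [9] would replace $W$ by $V_+-V_-$ and select the third choice. It fails because $W<V_+-V_-$. Near the optimum, the errors that compete with the delay occur inside the correct basin of attraction.

For $\omega=10^{-3}$, the leading term of Eq. (5) lies between $\alpha=0.089$ and $0.104$. The best of the three values displayed in Ref. [3] at this frequency is $0.099$. The comparison is only indicative, because the $o(1)$ term is not controlled at a given frequency.

## IV. Secular regime

### A. Fixed points

For $\delta=1/91$ the cubic $P$ has three roots. They give unstable points $s_\pm$ and a stable point $e_0$ that uses both paths:

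$$c(s_-)\in(-0.49,-0.48),\qquad c(e_0)\in(0.10,0.11),\qquad c(s_+)\in(0.39,0.40).$$

In this section $V_-,V_0,V_+$ are the depths of $e_-,e_0,e_+$ at this value of $\delta$. The noise-free trajectory from $x_0$ converges to $e_0$. Let $K=V(x_0,e_-)$ be the cost of reaching the worse path instead. Appendix B shows that

$$0.002\le V_0\le0.0029,\qquad 0.0151\le V_-\le0.0214,\qquad 0<K\le0.0057.\tag{6}$$

### B. Relaxation

Let $\mu_t$ be the law of $D(t)$, $\pi$ the stationary law, and $\|\cdot\|$ the total variation distance.

**Theorem 3.** *As $\sigma\to0$, $\pi$ concentrates at $e_+$. For $t=e^{\lambda/\sigma^2}$ the following statements hold, uniformly for $\lambda$ in compact subsets of each range.*

*(i) If $0<\lambda<V_0$, then $\mu_t$ concentrates at $e_0$.*

*(ii) If $V_0<\lambda<V_-$, then for every bounded measurable $\phi$ that is continuous at $e_\pm$,*

$$\mu_t(\phi)-\pi(\phi)=p_\sigma\,[\phi(e_-)-\phi(e_+)+o(1)],\qquad p_\sigma=e^{-(K+o(1))/\sigma^2},\tag{7}$$

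*where $p_\sigma$ depends on neither $t$ nor $\phi$.*

*(iii) If $\lambda>V_-$, then $\|\mu_t-\pi\|=O(e^{-0.007/\sigma^2})=o(p_\sigma)$.*

*Moreover, $\|\mu_t-\pi\|\le e^{-(K-o(1))/\sigma^2}$ throughout $\lambda>V_0$.*

The proof is in Appendix E.

### C. Origin of the resonance

Let $\Delta=\pi(c)-\mu_t(c)$ be the amount by which the mean risk function falls short of its stationary value. Equation (7) gives $\Delta=(2+o(1))p_\sigma$. The mean therefore has a plateau just below its stationary value, as observed in Ref. [3].

No additional state near path 1 is involved. The plateau is a mixture: a fraction $p_\sigma$ of the trajectories has been pushed to path 2, while the others have equilibrated on path 1. Weaker noise makes this fraction smaller and its lifetime $e^{(V_-+o(1))/\sigma^2}$ longer. Rare early trapping is also the mechanism of noise-enhanced stability in one-dimensional escape problems [12].

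Now fix a large $t$ and vary the noise so that $\lambda=\sigma^2\ln t$ ranges over $[V_-/2,\,1.2V_-]$. Theorem 3 gives three estimates.

- Below $V_-$, $\Delta=t^{-K/\lambda+o(1)}$, and this power increases with $\lambda$.
- Near $V_-$, the same expression is an upper bound.
- Above $V_-$, $|\Delta|\le t^{-0.007/(1.2V_-)+o(1)}$. This is smaller than $t^{-K/V_-}$ by a power of $t$, since $K\le0.0057$.

Thus $\Delta$ has a peak inside this range, with

$$\boxed{\ \alpha_{\rm peak}^2=\frac{V_-+o(1)}{\bar\gamma\ln t},\qquad \Delta_{\rm peak}=t^{-K/V_-+o(1)}.\ }\tag{8}$$

The position of the resonance is set by the observation time, and it tends to zero as that time grows.

At $t=10^5$ the leading term gives $\alpha$ between $0.034$ and $0.040$, compared with about $0.04$ in Ref. [3]. The threshold $\lambda=V_0$ gives $0.012$–$0.015$, somewhat below the second feature reported there near $0.02$. Both comparisons omit prefactors.

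## V. Conclusion

The barriers of the noisy two-path model follow from the explicit potential of Eq. (2), with the error bounded by Eq. (3). For slow modulation, the optimal noise is fixed by the sum of an escape barrier and the cost of a fluctuation within the correct basin. For the secular equations, the long-lived plateau and its resonance result from rare early trapping on the worse path.

The theorems determine exponents and leave the prefactors open. Section IV concerns the secular equations, which Ref. [3] also uses for its long runs. Corrections at finite modulation frequency are not treated.

## Appendix A: Proof of Theorem 1

**Elementary bounds.** On $0\le z\le1$ we have $Q\ge80$. Differentiation gives $d\ln F/d\theta=c\,j$, where

$$j=\frac{(5z-1)(225-27z-45z^2-25z^3)}{NQ}.$$

So $F$ has its minimum $\sqrt{0.864}$ at $z=1/5$ and its maximum $1$ at $z=1$. Since $|a-1|\le1/21$, we get $0.887\le\rho\le1.05$.

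Next, $|j|\le2/5$. Indeed,

$$NQ(2+5j)=333+5904z+770z^2-1000z^3-375z^4>0,$$

$$NQ(2-5j)=2583-5616z+1670z^2+1000z^3+875z^4.$$

At $z=3/4$ the last polynomial exceeds 9 and its slope lies in $(0,54)$. Its second derivative is at least 3340, so it is everywhere at least $9-54^2/6680>0$.

Consequently $\ell:=d\ln\rho/d\theta=cj+2m/a$ satisfies

$$|\ell|\le0.4|c|+0.1(1-c^2)\le0.4.\tag{A1}$$

We also have

$$|G|+1.65|m|\le0.1.\tag{A2}$$

For $z\le1/5$ the two terms are at most $0.019$ and $0.079$. For $z\ge1/5$ they are at most $0.075(1-z)(5z-1)$ and $0.075(1-z)$, whose sum is below $0.094$.

**A subsolution.** Let $\psi(\theta)$ be a $C^1$ function with $\psi'=-2\chi\rho B$, where at each angle $\chi$ equals $0$ or $0.9$. Set

$$\Psi=\psi+\tfrac15(r/\rho-1)^2,\qquad H=b\cdot\nabla\Psi+\tfrac12|\nabla\Psi|^2 .$$

We claim that $H\le0$ on $\Omega$. Put

$$y=r-\rho,\qquad \kappa=\frac1{5\rho^2}\in[0.18,0.26],\qquad \zeta=\kappa\ell-\frac{\chi B}{r}.$$

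In polar components, $b=(-ay,\;B+my)$ and $\nabla\Psi=(2\kappa y,\,-2\chi B-2\zeta y)$. Therefore

$$-H/2=\kappa(a-\kappa)y^2+(\chi B+\zeta y)\big((1-\chi)B+(m-\zeta)y\big).$$

For $\chi=0$ this equals $\kappa(a-\kappa+\ell m-\kappa\ell^2)y^2\ge0$.

For $\chi=0.9$, completing the square shows that the product is at least $-(\zeta-0.9m)^2y^2/0.36$. By (A1), (A2) and $r\ge0.6$,

$$|\zeta-0.9m|=\Big|\kappa\ell-0.9\,\frac{G+(\rho+r)m}{r}\Big|\le0.4\kappa+0.15.$$

The inequality $(0.4\kappa+0.15)^2<0.36\,\kappa(20/21-\kappa)$ holds at $\kappa=0.18$ and at $\kappa=0.26$. By convexity it holds in between, which proves the claim.

Let $\Psi_0$ be the choice $\psi=0.9u$. Its $H$ is strictly negative unless $y=B=0$. Thus $\Psi_0$ is a strict Lyapunov function on the forward-invariant set $\Omega$. Every trajectory converges to a fixed point, and the local minima of $u$ are asymptotically stable.

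**Lower bound.** The inequality $\frac12|\dot\varphi-b|^2\ge\nabla\Psi\cdot\dot\varphi-H$ gives

$$I\ge\Psi(\text{end})-\Psi(\text{start})-\int H\,dt.\tag{A3}$$

Choose $\chi=0.9$ where $u$ increases in the direction from $e$ to $c'$, and $\chi=0$ elsewhere. The function $\psi$ is $C^1$ because $B$ vanishes where $\chi$ changes. Since $y=0$ at $e$, Eq. (A3) yields $I\ge0.9A(e,c')$.

**Upper bound.** Moving a distance $d$ at unit speed costs $O(d)$. We may therefore join paths across arbitrarily small gaps at arbitrarily small cost.

On an ascent, follow $r=\rho$ with speed $|B|$. By (A1) the cost is

$$\int\rho|B|\big(1+\sqrt{1+\ell^2}\big)|d\theta|\le1.04\int|du|.$$

A descent from a fixed point $e$ to its neighbour $e'$ is free. Suppose $c(e')>c(e)$; the other case is symmetric. Since $f$ is increasing, the quadrant

$$\{D_1\le D_1(e'),\ D_2\ge D_2(e')\}\tag{A4}$$

is forward invariant. It contains a relative neighbourhood of $e$ and no fixed point beyond $e'$.

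Start on $r=\rho$ just past $e$. There $\Psi_0<\Psi_0(e)$, so the trajectory cannot return to the ray through $e$. It must converge to $e'$, crossing every intermediate ray. Concatenating ascents and descents proves Eq. (3). ∎

## Appendix B: Values of the barriers

The function $k$ decreases with $|c|$, because $d\ln k/dz=(j-1)/(1+z)-(2+10z)/N<0$. An antiderivative of $(1-c^2)P$ is $\Pi_0+\delta\Pi_1$, where

$$\Pi_0=-\tfrac12c^2+\tfrac32c^4-\tfrac56c^6,\qquad \Pi_1=9c-\tfrac{14}3c^3+c^5 .$$

| $c$ | $k$ | $\Pi_0$ | $\Pi_1$ |
|---|---|---|---|
| 0 | .197531 | 0 | 0 |
| .1 | .194548 | −.004851 | .895343 |
| .2 | .186064 | −.017653 | 1.762987 |
| .3 | .173303 | −.033458 | 2.576430 |
| .4 | .157824 | −.045013 | 3.311573 |
| .5 | .141079 | −.044271 | 3.947917 |
| .6 | .124131 | −.024480 | 4.469760 |
| .7 | .107582 | .017109 | 4.867403 |
| .8 | .091699 | .075947 | 5.138347 |
| .9 | .076614 | .136283 | 5.288490 |
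| 1 | .062500 | .166667 | 5.333333 |

On each cell of width $0.1$ we integrate the polynomial exactly and bound $k$ and $a$ by their endpoint values. For $\delta=1/91$ it suffices to use $0.978\le a^{-2}\le1$ for $c<0$ and $1\le a^{-2}\le1.023$ for $c>0$.

Cells cut by a root of $P$ are treated as follows.

- In the lower bounds they are dropped, except for $A(e_0,s_+)$, where the signed polynomial integral is used.
- In the upper bounds, the piece adjoining the root is bounded by its width times a bound on the integrand, using the root intervals given in the text. For $A(e_0,s_+)$ this piece is the one of opposite sign, and its bound is added to the signed integral.

The cell contributions, in units of $10^{-5}$ and rounded outwards, are:

| $\delta$ | Ascent | Lower bound | Upper bound |
|---|---|---|---|
| 1/21 | $A(1,0)$ | 735+540+412+390+468+598+709+720+568+223 = 5363 | 761+576+450+435+530+687+824+849+682+275 = 6069 |
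| 1/21 | $A(-1,s)$ | 223+384+371+160 = 1138 | 50+259+453+446+198 = 1406 |
| 1/21 | $A(0,s)$ | 906+971+897+688+386 = 3848 | |
| 1/91 | $A(-1,s_-)$ | 170+391+500+439+182 = 1682 | 10+199+463+601+539+230 = 2042 |
| 1/91 | $A(e_0,s_+)$ | 60+118+54 = 232 | 66+131+64 = 261 |
| 1/91 | $A(e_0,s_-)$ | 97+279+406+419+303 = 1504 | |
| 1/91 | $A(1,1/2)$ | 316+494+566+474+192 = 2042 | |

Theorem 1 now gives Eq. (4) and the depths in Eq. (6). For $\delta=1/91$ and $J=\{e_-,s_-\}$ it also gives $V(e_0,e_+)=V_0$ and

$$V(e_0,J),\,V(s_+,J)\ge0.0135,\qquad V(e_+,J)\ge0.0318,\qquad V_+\ge V(e_+,\{c\le\tfrac12\})\ge0.0183.\tag{B1}$$

For $\delta=0$ it gives $V(e_-,e_+)\le1.04\,k(0)\int_0^1|\Pi_0'|\,dc=1.04\,k(0)\cdot0.26<0.054$.

**The constant $K$.** The point $x_0$ has $c=-1/3$ and $r<1.28$. It lies in the quadrant (A4) of $e_0$, because $D_1(e_0)>2/3>D_2(e_0)$.

In the sector $-0.4\le c\le-1/3$, the drift $b_\theta$ is bounded below by a positive constant. Hence the flow takes $x_0$ to $e_0$. Every path to $e_-$ crosses this sector against the drift, so $K>0$.

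For the upper bound, keep $\dot r=b_r$ and impose $r\dot\theta=-|b_\theta|-\eta$ until $c=-1/2$. Then $r\le1.28$ throughout. With $G_+=\max(G,0)$, the action is at most

$$2(1.28)\int G_+\,d\theta+2(1.28)^2\int m\,d\theta+O(\eta),$$

where the integrals run over $-1/2\le c\le-1/3$. The second integral equals $1/910$. The first is at most

$$\frac{6\sqrt2\,(8/9)}{80\,(10/9)^{3/2}}\int_{1/3}^{1/\sqrt5}v(1-5v^2)\,dv<0.0008.$$

The total is below $0.0057$ for small $\eta$. At $c=-1/2$ and $r\le1.28$ we have $b_\theta<-0.0088+0.0085<0$. From there the flow leads to $e_-$ at no cost.

## Appendix C: Weak-noise estimates

We write $q(x)=e^{-x/\sigma^2}$. Constants $C$ do not depend on $\sigma$.

**Reflection.** By Tanaka's formula, $D_i=|X_i|$, where $X$ solves the unreflected equation with drift $\operatorname{sgn}(X_i)\,b_i(|X_1|,|X_2|)$. This drift is linear plus bounded. It is locally Lipschitz off the origin because $f(0)=0$.

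By Girsanov's theorem, the law of $X$ is unique and is equivalent on finite intervals to that of a planar Ornstein–Uhlenbeck process. In particular $X$ avoids the origin. For constant $\delta$, the linear confinement and Doob's theorem give a unique stationary law and convergence to it.

**Confinement.** If $0.89\le r(0)\le1.4$ and $|\delta(t)|\le1/21$, then for small $\sigma$ and all $t$,

$$\Pr(D\text{ is outside }\Omega\text{ at some time in }[t,t+1])\le q(0.085).\tag{C1}$$

The radial Itô drift is at least $\frac{22}{21}(0.887-r)$. So $r$ dominates an Ornstein–Uhlenbeck process with mean $0.887$ and variance at most $21\sigma^2/44$. The Gaussian supremum inequality gives the exponent $\frac{22}{21}(0.287)^2>0.086$ for reaching $r=0.6$.

Variation of constants gives $r\le1.49+\sigma|Z|$, where $Z$ has independent centred Gaussian components of variance at most $21/40$. The exponent for reaching $r=2$ thus exceeds $0.24$. Letting $t\to\infty$ shows that (C1) also holds in the stationary state.

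**Large deviations.** We use the following result [6, Cor. 5.6.15; 10, Prop. 1.1]. For a Lipschitz drift, a finite time interval and a compact set of starting points $x$, closed sets $\mathcal F$ and open sets $\mathcal G$ of paths satisfy

$$\limsup_{\sigma\to0}\sigma^2\ln\sup_x\Pr\nolimits_x(\mathcal F)\le-\inf_x\inf_{\mathcal F}I,\qquad \liminf_{\sigma\to0}\sigma^2\ln\inf_x\Pr\nolimits_x(\mathcal G)\ge-\sup_x\inf_{\mathcal G}I,$$

with $I$ evaluated on paths starting at $x$.

We apply it after making the drift of $X$ globally Lipschitz, leaving it unchanged for $0.5\le|X|\le3$. Taking absolute values of the coordinates preserves the action.

The following skeleton argument adapts the method of Ref. [5, Ch. 6]. Fix $\delta$ and $\eta>0$. Let $U_e$ be the closed $h$-neighbourhood of the fixed point $e$ in $\Omega$. A *visit* to $e$ is an integer time at which $D\in U_e$. A time window is *regular* if the path stays in $\Omega$ and any $\tau$ consecutive integer times contain a visit.

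**Lemma.** *Choose $h$ small, then $\tau$ large, then $\sigma$ small. In (a) and (d), assume an initial law for which (C1) holds.*

*(a) A window of length $n\ge1$ is irregular with probability at most $Cn\,q(0.085)$.*

*(b) From $U_e$, the probability of reaching a given closed set $Y$ within time $\tau$, while staying in $\Omega$, is at most $q(V(e,Y)-\eta)$. For $Y=U_{e'}$ the bound is $q(V(e,e')-\eta)$.*

*(c) Suppose each point $x$ of a compact set can be joined to a given open set $O$, through a fixed point, with action less than $d$. Then $\Pr_x(D(\tau)\in O)\ge q(d)$ on that set.*

*(d) Let $J$ be a set of stable points with $V(x,J)\le d$ on $\Omega$, and let $n=1/q(d+2\eta)$. A window whose length is a fixed multiple of $n$ contains no visit to $J$ with probability at most $Cn\,q(0.085)$.*

*(e) Let $e$ be stable, $U$ a neighbourhood of $e$, and $\lambda$ smaller than both $0.085$ and the depth of $e$. For each compact subset of the basin of $e$ there is $\tau_1$ such that $\Pr_x(D(t)\in U)\to1$, uniformly for $x$ in that subset and $\tau_1\le t\le e^{\lambda/\sigma^2}$.*

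*Proof.* (a) Consider paths of unit duration in $\Omega$ that start at distance at least $h$ from all fixed points. The functional $I-\Psi_0(\text{end})+\Psi_0(\text{start})$ is positive on them by (A3). It is lower semicontinuous with compact sublevel sets, so it has a positive minimum. For large $\tau$, a gap of length $\tau$ without visits therefore has action greater than 2. Combine the large-deviation upper bound with (C1) and a union bound.

(b) This is the upper bound together with $V(x,x')\le C|x-x'|$.

(c) By compactness the paths can be chosen with bounded durations and actions uniformly below $d$. Extend each to duration $\tau$ by waiting at its fixed point, and apply the lower bound.

(d) By (c), each block of length $\tau$ that starts in $\Omega$ ends with a visit to $J$ with probability at least $q(d+\eta)$. The probability that all blocks fail is at most $\exp(-e^{\eta/\sigma^2}/C)$. Add the probability of leaving $\Omega$.

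(e) Choose $\eta$ and $h$ small for the given $\lambda$ and $U$. With probability tending to one, the process follows the flow into $U_e$. By (a) and (b), it is then regular and visits only $e$ up to time $t$, again with probability tending to one. Since $\Psi_0$ has a strict local minimum at $e$, leaving $U$ has positive cost. Apply (b) to the last $\tau+1$ possible visit times. ∎

## Appendix D: Proof of Theorem 2

By symmetry we describe half periods with $\delta=1/21$. The sector $\{c\ge0\}\cap\Omega$ lies in the basin of $e_+$, because $b_\theta>0$ at $c=0$ and the sector contains no other fixed point. Also $V(x,e_+)\le V_-$ on $\Omega$. Call the state *wrong* if $c\,\delta<0$; the event $c=0$ has probability zero at every positive time.

**Upper bound.** Let $n=1/q(V_-+2\eta)$, and let $t$ lie at least $n$ after the start of the half period. By (a) and (d), the window $[t-n,t]$ is regular and contains a visit to $e_+$, except with probability $Cn\,q(0.085)$.

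If the state is wrong at time $t$, there are then two possibilities.

- The last visit is to $e_+$. By (b) this has probability at most $Cq(W-\eta)$.
- A visit to $e_+$ is followed by a visit to another fixed point. This has probability at most $Cn\,q(V_+-\eta)$.

Since $V_-+W<\min(V_+,0.085)$, the total is at most $Cq(W-\eta)$ for small $\eta$. The omitted initial intervals occupy a fraction at most $2n/T$ of the time. Renaming $\eta$ gives the upper bound.

**Lower bound from the delay.** Let $t_1$ be the midpoint of a period, and let $n=\min\{T/2,\,1/q(V_--\eta)\}$. Take $\tau_1\le v\le n$, with $\tau_1$ a large constant.

Suppose the state at $t_1-v$ is in $\Omega$ and is not wrong. By (e), at time $t_1$ it is near the previously favoured point with probability $1-o(1)$. That point lies on a coordinate axis. The axis is invariant and belongs to the basin of the newly disfavoured point. A second use of (e) shows that the state is wrong at $t_1+v$ with probability $1-o(1)$. Hence

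$$\Pr(\text{wrong at }t_1-v)+\Pr(\text{wrong at }t_1+v)\ge1-o(1).$$

Integrating over $v$ gives $\mathcal E\ge n/(CT)$.

**Lower bound from fluctuations.** Every point of $\{c\ge0\}\cap\Omega$ can be joined to $\{c<0\}$, through $e_+$, with action less than $W+\eta$. Take $t-\tau$ and $t$ in the same half period. Either the state at $t-\tau$ is wrong with probability at least $1/4$, or (c) applies with probability at least $1/2$. In both cases

$$\Pr(\text{wrong at }t-\tau)+\Pr(\text{wrong at }t)\ge\tfrac12q(W+\eta).$$

Averaging over $t$ gives $\mathcal E\ge q(W+\eta)/C$.

**Strong noise.** For $\sigma\ge\sigma_0$, the process $X/\sigma$ has unit noise, and its nonlinear drift is bounded by $\sqrt2/\sigma_0$. Its second moment is bounded uniformly in $t$, $T$ and $\sigma$. From any bounded set, Girsanov's theorem and the Cauchy–Schwarz inequality give a uniformly positive probability for either sign of $c$ one time unit later. Thus $\mathcal E\ge1/C$. ∎

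## Appendix E: Proof of Theorem 3

Statement (i) follows from (e), because $x_0$ lies in the basin of $e_0$.

For the rest, take $\eta$ much smaller than $10^{-4}$ and than the distance of $\lambda$ from the ends of its range. Put $t_0=1/q(V_0+2\eta)$. We apply (a) and (d) only to windows of length $O(1/q(V_-+2\eta))$, so their exceptional probabilities are at most $q(0.06)$.

**Step 1: the stationary process rarely visits $e_-$.** Let $J$ be a set of fixed points. Suppose the stable points outside $J$ can be reached from all of $\Omega$ at cost at most $d$, and set $n=1/q(d+2\eta)$.

By (d), the stationary process visits the complement of $J$ during $[-n,0)$, up to the exceptional probability. A visit to $J$ during $[0,n]$ then requires a step into $J$ from outside. By (a) and (b),

$$\Pr\nolimits_\pi(\text{visit to }J\text{ in }[0,n])\le Cn\Big[q(0.085)+\sum_{e\notin J}\pi(U_e)\,q(V(e,J)-\eta)\Big].$$

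First take $J=\{s_-,e_0,s_+\}$ and $d=V_0$. With $V_*=\min(V_-,V_+)$, this gives $\pi(U_e)\le Cq(V_*-V_0-3\eta)$ for these three points.

Next take $J=\{e_-,s_-\}$ and $d=V_-$. By (6) and (B1), $V_*-V_-\ge-0.0031$. The resulting exponent is at least

$$\min\{V_*-V_0+0.0135,\ 0.0318\}-V_--6\eta\ge0.0075-6\eta.$$

Hence the stationary process visits $e_-$ during $[0,t_0]$ with probability at most $q(0.0074)$.

**Step 2: equilibration from $e_+$.** Let $P_t$ be the transition kernel. We show that

$$\|P_t(x,\cdot)-\pi\|\le q(0.007)\qquad(x\in U_{e_+},\ t\ge t_0).\tag{E1}$$

The set $S=\{c\ge1/2\}\cap\Omega$ lies in the basin of $e_+$, since $b_\theta>0$ at $c=1/2$. By (a), (b) and (B1), a path that visits $e_+$ leaves $S$ within the next $t_0$ with probability at most $Ct_0\,q(0.0183-\eta)$.

By (d) and Step 1, the stationary process visits $e_+$ before $t_0/2$, except with probability $2q(0.0074)$. Thus both the process started at $x$ and the stationary process lie in $S$ throughout $[t_0/2,t_0]$, except with probability $Cq(0.0074)$.

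We next bound the overlap of two transition kernels. Take $x',x''$ within a small distance $h'$ of $e_+$, and use the Lipschitz drift of Appendix C. Adding $(1-v)(x''-x')$ to the path $X(v)$, $0\le v\le1$, moves its starting point to $x''$ and preserves its endpoint. It changes the drift by $O(h')$.

The relative entropy $\mathcal H$ of the two time-one laws is therefore at most $Ch'^2/\sigma^2$. Their overlap is at least $\frac12e^{-\mathcal H}$ by the Bretagnolle–Huber inequality [13, Lemma 2.6]. By (C1), restoring the true drift changes the overlap by at most $2q(0.085)$.

From $S$, the process reaches this neighbourhood of $e_+$ at a fixed time with probability tending to one. For small $h'$ there is consequently a constant $\tau'$ such that

$$\|P_{\tau'}(x',\cdot)-P_{\tau'}(x'',\cdot)\|\le1-q(0.001)\qquad(x',x''\in S).$$

Couple the two processes maximally in successive blocks of length $\tau'$. Since $V_0\ge0.002$, the probability that all attempts in $[t_0/2,t_0]$ start in $S$ and fail is smaller than every exponential in $1/\sigma^2$. The distance to $\pi$ cannot increase with time, so (E1) follows. Together with (e), it shows that $\pi$ concentrates at $e_+$.

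**Step 3: the trapping probability.** By (d), the process started at $x_0$ visits $e_-$ or $e_+$ by time $t_0$, except with probability $q(0.06)$. Let $p$ be the probability that the first such visit occurs by $t_0$ and is to $e_-$.

A nearly optimal path from $x_0$ to $e_-$ avoids $U_{e_+}$, because $V(e_+,e_-)\ge0.0318>K$. A narrow tube around this path gives $p\ge q(K+\eta)$.

Conversely, a regular path contributing to $p$ must do one of two things.

- It makes its first visit in $J=\{e_-,s_-\}$. Since $V(s_-,e_-)=0$, this has probability at most $Cq(K-\eta)$.
- It steps into $J$ from another fixed point. By (B1), this has probability at most $Ct_0\,q(0.0135-\eta)\le q(0.01)$.

Therefore

$$q(K+\eta)\le p\le Cq(K-\eta),\qquad q(0.007)=o(p).\tag{E2}$$

**Step 4: conclusion.** Let $t\ge2t_0$, and apply the strong Markov property at the first visit to $e_\pm$. Paths that visit $e_+$ first have, at time $t$, a law within $q(0.007)$ of $\pi$. Hence

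$$\|\mu_t-\pi\|\le p+Cq(0.007),$$

which proves the last statement of the theorem.

If $\lambda<V_-$, then by (e) the paths that visit $e_-$ first are concentrated at $e_-$ at time $t$. This proves Eq. (7) with $p$ in place of $p_\sigma$.

To remove the dependence on $h$ and $\eta$, define $p_\sigma$ as $\Delta/2$ at $\lambda=0.01$. Then $p_\sigma/p\to1$ for every admissible choice of these parameters. Since $\eta$ is arbitrarily small, (E2) gives $\sigma^2\ln p_\sigma\to-K$. This proves (ii).

Finally let $\lambda>V_-$. By (d), the process visits $e_0$ or $e_+$ within time $1/q(V_-+2\eta)$, except with probability $q(0.06)$. From $U_{e_0}$ it visits $e_+$ within a further $t_0$, except with probability $Cq(0.01)$, by (d) and the second estimate of Step 3. Equation (E1) then proves (iii). ∎
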